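\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CPn}{\mathbb{CP}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\U}{\mathcal{U}}
\def \x {\times}

\begin{document}

\title{Four-manifolds with and without $1$--handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal number of handles of each index for the complete intersection surfaces in an arbitrary smooth projective variety, apart from finitely many multidegrees. When the variety is simply connected, these surfaces admit perfect Morse functions. We also construct two homeomorphic closed smooth $4$--manifolds such that the universal cover of one is built from a $0$--handle and $2$--handles, while that of the other cannot be built without $1$--handles. So the first question of Problem 4.18 on Kirby's 1997 list has a negative answer when it is extended to universal covers.
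\end{abstract}

\maketitle

\section{Introduction}

Every handle decomposition of a closed connected manifold $X$ has at least $r$ handles of index one, where $r$ is the \emph{rank} of $\pi_1(X)$, the least size of a generating set. Handle trading attains this bound in high dimensions, but the argument breaks down in dimension four. Problem 4.18 on Kirby's list \cite{Kirby} asks whether a closed, simply connected, smooth $4$--manifold can always be built without $1$--handles, and further, without $1$-- and $3$--handles. The latter amounts to having a \emph{perfect} Morse function. We prove one result on each side of this problem, allowing fundamental group in both. The first is a Lefschetz hyperplane theorem for handle decompositions:

\begin{theorem}\label{thm:ci}
Let $V\subset \CPn^N$ be a smooth connected projective variety of complex dimension $n\geq 3$, and let $r$ be the rank of $\pi_1(V)$. For all but finitely many $(d_1,\ldots,d_{n-2})$, any surface $X$ cut out transversely in $V$ by hypersurfaces of these degrees has a handle decomposition with
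\[
1,\quad r,\quad \eu(X)-2+2r,\quad r,\quad 1
\]
handles of index $0,1,2,3,4$, respectively. In particular, $X$ admits a perfect Morse function if $V$ is simply connected.
\end{theorem}

Here $\eu$ is the Euler characteristic. Since $\pi_1(X)\cong\pi_1(V)$, all five numbers are the least possible. The case $V=\CPn^n$, which has no exceptional multidegrees, is classical: it is due to Rudolph, Harer, and Akbulut and Kirby for $n=3$ \cite{Rudolph, Harer, AK}, and to Mandelbaum in general \cite{Mandelbaum}. Perfect Morse functions have since been found on other particular families, such as the Dolgachev surface $E(1)_{2,3}$ \cite{AkbulutDolgachev}, certain knot surgered elliptic surfaces \cite{LeeYun}, and the twisted fiber sums with prescribed signature of Baykur \cite{Baykur}. Those results draw on an explicit diagram or monodromy. Theorem~\ref{thm:ci} assumes nothing about $V$, whose linear sections may be surfaces for which the problem is open.

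A closed, simply connected manifold is its own universal cover. The first question of Problem 4.18 is therefore a special case of asking whether the universal cover of every closed smooth $4$--manifold is \emph{geometrically simply connected}, i.e.\ carries a proper Morse function, bounded below, without critical points of index one. Our second result answers this question in the negative, and shows that the property depends on the smooth structure:

\begin{theorem}\label{thm:cover}
There are a closed, oriented, aspherical, smooth $4$--manifold $M$, an integer $m>0$, and a smooth $4$--manifold $X$ homeomorphic to $X'=M\,\#_m(S^2\x S^2)$, such that:
\begin{enumerate}
\item the universal cover of $X'$ is built from one $0$--handle and $2$--handles;
\item the universal cover of $X$ is not geometrically simply connected. In fact, every smooth embedding of a knot trace in $X$ is null-homotopic.
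\end{enumerate}
\end{theorem}

A \emph{knot trace} is the $4$--ball with a single $2$--handle attached. Casson showed that compact contractible $4$--manifolds with boundary may require $1$--handles \cite[Problem 4.18]{Kirby}, and Funar and Gadgil gave open, simply connected examples in all dimensions at least four \cite{FG}. In Theorem~\ref{thm:cover} the example covers a closed manifold. Gauge theoretic obstructions to removing handles go back to Rasmussen \cite{Rasmussen} and Hom and Lidman \cite{HL}. The one we use is Yasui's \cite{Yasui}, and we bring it to bear through the reflection trick of Davis \cite{Davis}, as it was used by Davis, Hayden, Huang, Ruberman and Sunukjian to produce exotic aspherical manifolds \cite{DHHRS}.

We do not settle Problem 4.18 itself, since the manifolds of Theorem~\ref{thm:cover} have infinite fundamental group. An exotic $4$--sphere would have no perfect Morse function, and such spheres have recently been announced \cite{OpenAI}. Nothing below depends on that announcement.

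\section{Proof of Theorem~\ref{thm:ci}}

We first give a recipe for trading $1$--handles, which consumes a supply of Hopf links. We then find this supply in the complement of a curve on a surface. Finally, we split $X$ into two pieces, each made of a core independent of the multidegree, a growing number of Hopf links, and further $2$--handles.

By a \emph{$2$--handlebody} we mean a compact oriented $4$--manifold built from one $0$--handle and handles of index $1$ and $2$. We write $\nu$ for an open regular neighborhood, and refer to \cite{GS} for handle calculus and Lefschetz fibrations.

\medskip
\noindent \underline{\textit{The recipe}}: Let $A$ be a $2$--handlebody and $\mu\subset\partial A$ a knot. An \emph{$m$--fold enlargement} of $(A,\mu)$ is any pair diffeomorphic to one obtained in the following steps:
\begin{enumerate}
\item[(i)] tie a local knot, possibly trivial, into $\mu$;
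\item[(ii)] attach $2$--handles, with any framings, along $m$ Hopf links that lie in disjoint $3$--balls of $\partial A$ away from this knot;
\item[(iii)] attach any number of further $2$--handles away from the knot.
\end{enumerate}
Small balls and attaching circles can be isotoped off previously attached $2$--handles. Hence an $m'$--fold enlargement of an $m$--fold enlargement is an $(m+m')$--fold enlargement.

\begin{lemma}\label{lem:trade}
Suppose $\pi_1(A)$ is generated by the class of $\mu$ and $r$ other elements. There is an $m_0$, depending only on $(A,\mu)$ and $r$, with the following property. If $(W,\mu')$ is an $m$--fold enlargement of $(A,\mu)$ with $m\geq m_0$, then attaching a $2$--handle to $W$ along $\mu'$, with any framing, gives a manifold diffeomorphic to a $2$--handlebody with exactly $r$ $1$--handles.
\end{lemma}

\begin{proof}
The handles in (iii) may be attached last, so we ignore them. Let $x_1,\ldots,x_g$ be the $1$--handles of $A$. Adding cancelling pairs, introduce new $1$--handles $y_1,\ldots,y_r,z$, where $z$ represents the class of $\mu$ in $\pi_1(A)$ and the $y_i$ represent the other generators. Then $x_j=w_j(y,z)$ in $\pi_1(A)$ for some words $w_j$. Let $Y$ be the boundary of the union of the $0$-- and $1$--handles, so that $\pi_1(Y)$ is free on the $x_j$, the $y_i$ and $z$.

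Assume for the moment that $\mu'=\mu$. Take one component $u_j$ from each of the first $g$ Hopf links. Sliding a curve over a $2$--handle of $A$ multiplies its class in $\pi_1(Y)$ by a conjugate of the corresponding relator or its inverse, and the band can be chosen to give any conjugate. So after finitely many such slides, the link
\[
L=u_1\cup\cdots\cup u_g\cup\mu\ \subset\ Y
\]
represents the conjugacy classes of $x_1w_1^{-1},\ldots,x_gw_g^{-1},z$. We have not slid anything over a component of $L$. We can therefore fix these slides once and for all, and the isotopy class of $L$ does not depend on the framings of its components.

Let $L_0\subset Y$ be a link whose components cross the belt spheres of the $1$--handles exactly as these words prescribe. It is homotopic to $L$, so it is obtained from $L$ by isotopies and some number $c$ of crossing changes. Put $m_0=g+c$.

A crossing change of either sign can be made by banding the two strands to the two components of a Hopf link in a nearby ball. An unused Hopf link from (ii) lies in a ball disjoint from all the other attaching circles, so we can move it next to the crossing. The framed push-offs of its components again form a Hopf link. Thus sliding one strand over each component makes the desired change to the isotopy class of $L$. Isotopies of $L$ extend to ambient isotopies of $Y$, which carry the other attaching circles along. Spending one Hopf link per crossing change, we arrange that $L=L_0$.

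Now $\mu$ meets the belt sphere of $z$ once and misses the others. Cancel this pair. Each $u_j$ still meets the belt sphere of $x_j$ once and misses those of the other $x_i$, so we can cancel these pairs as well. Only $y_1,\ldots,y_r$ remain.

Lastly, a local knot in $\mu'$ can be confined to a small ball, which is carried along in all of the above and ends up away from the belt spheres. It has no effect on the cancellations or on $m_0$.
\end{proof}

\noindent \underline{\textit{Curve complements}}: For a smooth projective surface $S$ with a generic hyperplane section $H$, let $A(S)=S\setminus\nu H$, and let $\mu$ be a meridian of $H$. A Lefschetz pencil containing $H$ exhibits $A(S)$ as a $2$--handlebody.

We will use the following effect of a blow-up at a smooth point of a curve $C$. The exceptional sphere meets the exterior of the proper transform $\widetilde C$ in a disk, and deleting a neighborhood of this disk leaves the exterior of $C$. So the exterior of $\widetilde C$ is that of $C$ with a $2$--handle added. In coordinates with $C=\{y=0\}$, the attaching circle and its framed push-offs are circles $(e^{i\theta}x_0,e^{i\theta}y_0)$. Hence the handle is attached along a meridian of $C$, and its framing differs by one twist from the framing given by nearby meridians. Call it a \emph{meridional handle}.

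\begin{lemma}\label{lem:complement}
Let $C\in|jH|$, $j\geq1$, be a smooth curve on $S$ transverse to $H$. Let $W$ be obtained from $S\setminus\nu(H\cup C)$ by attaching $k\geq 1$ meridional handles along meridians of $C$. Then $W$, together with a meridian of $H$, is a $\lfloor (k-1)/3\rfloor$--fold enlargement of $(A(S),\mu)$.
\end{lemma}

\begin{proof}
Let $f$ and $h$ be sections defining $C$ and $H$, and consider the pencil $\lambda=f/h^j$. At each base point, $(f,h)$ give local coordinates, and $j$ successive blow-ups resolve the pencil. The last exceptional curve is a section and the others lie in the fiber over $\infty$. So the total transform of $H$ consists of these sections and the fiber over $\infty$. Removing a neighborhood of it, we get a map $\lambda\colon A(S)\to D$ to a large disk. Away from finitely many critical values this is a fiber bundle, whose fiber $F$ is the connected surface $C$ with a disk removed around each base point. The value $0$ is regular, and $S\setminus\nu(H\cup C)$ is the preimage of the annulus $R$ obtained from $D$ by deleting a small open disk around $0$.

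Let $\gamma$ be the inner boundary circle of $R$. Write $R=D_0\cup b$, where $b$ is a thin rectangle joining the two boundary circles and missing the critical values, and $D_0$ is a disk. Then $A_0=\lambda^{-1}(D_0)$ is a copy of $A(S)$. Trivialize $\lambda$ over the union of $b$ and the deleted disk. As $F$ is connected and has boundary, it is a disk $\Delta$ with $1$--handles attached. Accordingly, $S\setminus\nu(H\cup C)=A_0\cup(F\x b)$ is obtained from $A_0$ by attaching the $1$--handle $\Delta\x b$ and then $2$--handles.

The meridional handles can be attached along circles $K_i=q_i\x\gamma$, for interior points $q_0,\ldots,q_{k-1}$ of $\Delta$. The one on $K_0$ cancels the $1$--handle. This cancelling pair is attached to $A_0$ within the $3$--ball $\Delta\x J$, where the arc $J\subset\partial D_0$ is the union of $\gamma\cap D_0$ and $b\cap D_0$.

Group the other $K_i$ in triples lying in disjoint solid tori of $\Delta\x\gamma$. In a triple $K_1,K_2,K_3$, slide $K_3$ over $K_2$ so as to subtract. Because the framing of $K_2$ has a single twist, $K_3$ becomes a meridian of $K_2$. Then slide $K_2$ over $K_1$ in the same way. The new $K_2$ and $K_3$ form a Hopf link in a $3$--ball. This gives the handles in (ii), and we count all the remaining $2$--handles, $K_1$ among them, under (iii).

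It remains to locate the meridian of $H$. Fix a base point, and parametrize the corresponding component of $\partial F$ by $\theta=\arg h$. We may assume that $\Delta$ contains an arc $I$ of this circle. A meridian of $H$ on which $f$ is constant is the curve
\[
\theta\mapsto(\theta,\lambda_0e^{-ij\theta})\quad\text{in }\ S^1\x R\ \subset\ \partial\big(S\setminus\nu(H\cup C)\big),
\]
with $\lambda_0\in\partial D$. In $\partial A(S)$, where $R$ is filled in to $D$, this curve is isotopic to the core of $S^1\x D$. So the knot $\mu\subset\partial A_0$ is $S^1\x\lambda_1$, where we pick $\lambda_1\in\gamma\cap D_0$. In $S^1\x R$, we can isotope the curve so that it makes its $j$ turns along $\gamma$ while $\theta\in I$, and stays at $\lambda_1$ otherwise. It then misses all the $2$--handles, and it differs from $\mu$ only along a single arc, in the ball where the cancelling pair is attached. After the cancellation it is $\mu$ with a local knot, as in (i).
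\end{proof}

\noindent \underline{\textit{Degenerations}}: We recall a construction of Mandelbaum and Moishezon \cite{MM}. Let $T\subset\CPn^N$ be a smooth connected threefold of degree $\delta$. For $d\geq2$, let $S=\{s=0\}$, $S_{d-1}=\{f=0\}$ and $S_d=\{g=0\}$ be its intersections with generic hypersurfaces of degrees $1$, $d-1$ and $d$, and put $C=S\cap S_{d-1}$. Over a small disk in the $t$--plane, the total space of the family $\{sf=tg\}$ is smooth except for ordinary double points at the
\[
k=d(d-1)\delta
\]
points of $C\cap S_d$ in the central fiber. Each double point has two small resolutions. One blows up $S$ at that point and the other blows up $S_{d-1}$, and we may choose independently at each point. The resolved family has a smooth total space and a reduced central fiber, with two components $\widetilde S$ and $\widetilde S_{d-1}$ crossing normally along $\widetilde C$. A nearby fiber is therefore
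\begin{equation}\label{eq:split}
S_d\ \cong\ (\widetilde S\setminus\nu\widetilde C)\ \cup\ (\widetilde S_{d-1}\setminus\nu\widetilde C),
\end{equation}
glued by a map of circle bundles. A generic hyperplane $\{h=0\}$ misses the double points and is transverse to $S$, $S_{d-1}$ and $C$. So, choosing the tubular neighborhoods to meet it in fibers, we can take \eqref{eq:split} to match the hyperplane sections on the two sides.

\begin{lemma}\label{lem:affine}
The pair $(A(S_d),\mu)$ is a $\lfloor (k-1)/3\rfloor$--fold enlargement of $(A(S),\mu)$.
\end{lemma}

\begin{proof}
Put all $k$ blow-ups on $S$, and remove the hyperplane section from \eqref{eq:split}. The first piece becomes the manifold $W$ of Lemma~\ref{lem:complement}. The second is the exterior in $S_{d-1}$ of the two curves $\{s=0\}$ and $\{h=0\}$. These span a Lefschetz pencil, so this piece is a Lefschetz fibration over an annulus, and it is glued to $W$ along the part lying over one boundary circle. Gluing it on thus adds a collar to a part of $\partial W$, and then a $2$--handle for each critical point. All of this takes place away from a meridian of the hyperplane section of $S$, which becomes a meridian of that of $S_d$.
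\end{proof}

\noindent \underline{\textit{Any multidegree}}: The transverse complete intersections of a given multidegree in $V$, with their smooth hyperplane sections, form a connected family. So we may take all hypersurfaces to be generic. Let $S_0$ be the surface of multidegree $(1,\ldots,1)$, and let $A=A(S_0)$.

The boundary of a $2$--handlebody carries its fundamental group. Here $\partial A$ is an oriented circle bundle over an oriented surface, with fiber $\mu$, so $\mu$ is central in $\pi_1(A)$. The quotient by $\mu$ is $\pi_1(S_0)$, which is $\pi_1(V)$ by the Lefschetz hyperplane theorem. Hence $\pi_1(A)$ is generated by $\mu$ and $r$ other elements. Let $m_0$ be given by Lemma~\ref{lem:trade}. It depends only on $V\subset\CPn^N$.

Order the degrees so that $d=d_{n-2}$ is the largest. We prove the theorem whenever $d\geq3$ and
\begin{equation}\label{eq:large}
(d-1)(d-2)\ \geq\ 3m_0+1,
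\end{equation}
which excludes only finitely many multidegrees. Let $T\subset V$ be the threefold cut out by the other hypersurfaces, so that $X=S_d$ in the notation above. Raising the other degrees one at a time and applying Lemma~\ref{lem:affine}, we see that $(A(S),\mu)$ is an enlargement of $(A,\mu)$. Now use \eqref{eq:split} with one blow-up on $S_{d-1}$ and $k-1$ on $S$, to write
\[
X=P\cup Q,\qquad P=\widetilde S\setminus\nu\widetilde C,\qquad Q=\widetilde S_{d-1}\setminus\nu\widetilde C.
\]

On $S_{d-1}$ the curve $C$ is a hyperplane section, so $Q$ is $A(S_{d-1})$ with a $2$--handle attached along $\mu$. By Lemma~\ref{lem:affine} and \eqref{eq:large}, $(A(S_{d-1}),\mu)$ is at least an $m_0$--fold enlargement of $(A,\mu)$. By Lemma~\ref{lem:trade}, $Q$ is a $2$--handlebody with $r$ $1$--handles.

On $S$ the curve $C$ is isotopic to a smoothing of $H\cup C'$, for a generic $C'\in|(d-2)H|$. A regular neighborhood of $H\cup C'$ is also one of the smoothing together with its vanishing disks. So $S\setminus\nu C$ is obtained from $S\setminus\nu(H\cup C')$ by attaching a $2$--handle for each node, with the vanishing disk as cocore. As $C$ is connected, we can place one of the blow-ups on $H$ and the other $k-2$ on $C'$, away from the nodes. Then $P$ is obtained from the manifold $W$ of Lemma~\ref{lem:complement}, for the curve $C'$ and $k-2$ meridional handles, by attaching a $2$--handle along the meridian of $H$ and the $2$--handles of the nodes. Since $k-2\geq(d-1)(d-2)$, Lemma~\ref{lem:trade} applies again, and $P$ is a $2$--handlebody with $r$ $1$--handles.

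Turning $Q$ upside down, we get a handle decomposition of $X$ with one $0$--handle, $r$ $1$--handles, $r$ $3$--handles and one $4$--handle. The Euler characteristic determines the number of $2$--handles. \qed

\section{Proof of Theorem~\ref{thm:cover}}

We build a simply connected $4$--manifold $Z$ with boundary, which embeds in a Stein domain with either orientation, and is homeomorphic to a $2$--handlebody $Z'$ without $1$--handles. We then close up $Z$ and $Z'$ by reflections.

\medskip
\noindent \underline{\textit{The chambers}}: The Akbulut cork \cite{AkbulutCork} is a contractible manifold whose diagram consists of two unknots with linking number one, a dotted circle $a$ and a $0$--framed circle $c$. In Gompf's standard form \cite{Gompf}, $c$ has a Legendrian representative with Thurston--Bennequin number $\tb=1$. Any number of meridians of $a$ can be drawn next to it, as horizontal strands over the $1$--handle, each with $\tb=0$; see \cite{AM, AYcorks}. Running $2$--handles through a cork to raise their Thurston--Bennequin numbers is an idea of Akbulut and Yasui \cite{AYStein}. We do this for both orientations at once.

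Draw, in disjoint balls, two copies of the cork diagram, two copies of its mirror image, and a link $L$ made of four split Hopf links. Band each of the eight components of $L$ to a small meridian of each of the four dotted circles, using distinct meridians. The bands are to be disjoint, to miss the interiors of the small disks bounded by the meridians, and to avoid the balls of the three corks on which they do not end. Give the eight resulting knots framing $0$, and let $Z$ be the manifold described by the whole diagram.

We choose the bands as follows. Disregarding the mirrored corks, make $L$ Legendrian with $\tb=-1$ on each component. For a band to one of the first two corks, pull a cusp of $L$ along a Legendrian arc until it faces a cusp of the meridian, created by a Legendrian Reidemeister move, and join the two. This removes a pair of cusps. The two knots had linking number zero, so $\tb$ goes up by one. Each component of $L$ thus ends up with $\tb=1$. Choose the bands to the mirrored corks by the same rule in the mirror image of the diagram, now disregarding the first two corks. Thin bands from the two families can be made disjoint by a small perturbation.

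Let $Z'$ be the result of exchanging the dot and the zero in each of the four corks.

\begin{lemma}\label{lem:chamber}
The manifolds $Z$ and $Z'$ have the following properties.
\begin{enumerate}
\item[(a)] They are homeomorphic relative to their common boundary.
\item[(b)] $Z'\cong B\,\#_4(S^2\x S^2)$ for a compact contractible $B$, and $Z'$ is a $2$--handlebody without $1$--handles.
\item[(c)] Each of $Z$ and $\overline Z$ embeds in a Stein domain, preserving orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
Both manifolds are obtained by attaching $2$--handles to a contractible manifold, so they are simply connected. They differ by cork twists, and (a) follows from Freedman's theorem \cite{Freedman}.

In the diagram of $Z'$ the circles $a$ are $2$--handles. If we disregard them, the meridians bound disjoint disks and the bands can be retracted. So, in the boundary of the $1$--handlebody, the eight knots are four split $0$--framed Hopf links. Each component is a $0$--framed meridian of its partner, and sliding the circles $a$ over them splits these Hopf links off the diagram. What is left is a simply connected $2$--handlebody $B$ with four $1$--handles and four $2$--handles, which must be contractible.

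Next slide one component $u_j$ of the $j$th Hopf link over the $2$--handles of $B$ until it is homotopic to a curve running once over the $j$th $1$--handle. Each $u_j$ keeps a $0$--framed meridian, and sliding over these meridians changes any crossings among the $u_j$ that we wish. So the $u_j$ can be made to cancel all four $1$--handles, which proves (b).

For (c), attach to $Z$ a $0$--framed $2$--handle along one more meridian of the dotted circle in each mirrored cork. This erases those two dotted circles, and the bands leading to them can be retracted. The two mirrored copies of $c$ are now split $0$--framed unknots, which we cancel by attaching $3$--handles. The manifold so obtained contains $Z$. Its diagram consists of the first two corks and of $L$ with the Legendrian bands. Every $2$--handle has framing $0=\tb-1$, so it is a Stein domain by Eliashberg's criterion \cite{Gompf}. The same argument in the mirror image applies to $\overline Z$.
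\end{proof}

\noindent \underline{\textit{The obstruction}}: The next lemma rests on an observation of Yasui \cite{Yasui}.

\begin{lemma}\label{lem:traces}
Let $P$ be a boundary connected sum of finitely many copies of $Z$ and $\overline Z$. Then every smooth embedding of a knot trace in the interior of $P$ induces the zero map on $H_2$.
\end{lemma}

\begin{proof}
Suppose that the trace $E$ of an $\ell$--framed knot $K$ carries a class $\alpha\neq0$ in $H_2(P)$. Joining $E$ to its mirror image along an arc embeds $E\,\natural\,\overline E$ in $P\,\natural\,\overline P$. Sliding one of its two $2$--handles over the other gives a $0$--framed handle on the slice knot $K\#-K$. Its core and a slice disk form a smoothly embedded sphere of self-intersection zero, in the nonzero class $(\alpha,-\alpha)$ of $H_2(P\,\natural\,\overline P)$.

By Lemma~\ref{lem:chamber}(c), $P\,\natural\,\overline P$ embeds in a boundary connected sum of Stein domains, which is again Stein. This embedding is injective on $H_2$, because the intersection form of $Z$ is unimodular by (a) and (b). But a homologically nontrivial sphere in a Stein domain has self-intersection at most $-2$, by the adjunction inequality \cite{LM, AM}, \cite[Theorem 11.4.7]{GS}.
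\end{proof}

\noindent \underline{\textit{The examples}}: Fix a smooth flag triangulation of $\partial Z=\partial Z'=\partial B$. Let $\Gamma$ be the right-angled Coxeter group generated by one involution for each vertex, with two of them commuting when the vertices are adjacent. Let $Z_*$ be any one of $Z$, $Z'$ and $B$. The Davis construction forms a manifold $\U(Z_*)$ from $\Gamma\x Z_*$, by gluing the copies indexed by $w$ and $wv$ along the cell dual to the vertex $v$. We need the following facts \cite{Davis}; see \cite{DHHRS} for an account in the smooth four-dimensional setting.
\begin{itemize}
\item $\U(Z_*)$ is a smooth oriented $4$--manifold without boundary. The commutator subgroup $\Gamma_0$ has finite index in $\Gamma$, and acts on it smoothly, freely, properly and cocompactly, preserving orientation.
\item $\U(Z_*)$ is an increasing union of compact submanifolds $P_1=Z_*$, $P_2,\ldots$, whose interiors cover it, where $P_{i+1}$ is a boundary connected sum of $P_i$ with a copy of $Z_*$ or $\overline{Z_*}$.
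\end{itemize}
Define the closed $4$--manifolds
\[
X=\U(Z)/\Gamma_0,\qquad X'=\U(Z')/\Gamma_0,\qquad M=\U(B)/\Gamma_0 .
\]
By the second fact, each $\U(Z_*)$ is simply connected, so it is the universal cover of its quotient. Moreover $\U(B)$ is contractible, so $M$ is aspherical. Applying Lemma~\ref{lem:chamber} in each chamber, we find that $X$ is homeomorphic to $X'$, and that $X'\cong M\,\#_m(S^2\x S^2)$ with $m=4\,[\Gamma:\Gamma_0]$.

In $\U(Z')$, each $P_{i+1}$ is obtained from $P_i$ by attaching $2$--handles, again by Lemma~\ref{lem:chamber}(b). Pass to a subsequence in which each term lies in the interior of the next. The region between two consecutive terms is then a collar with $2$--handles attached, which proves (1).

A knot trace embedded in $\U(Z)$ lies in the interior of some $P_i$, so its homology class vanishes by Lemma~\ref{lem:traces}. A knot trace in $X$ lifts to $\U(Z)$, and is therefore null-homotopic by the Hurewicz theorem. Finally, suppose that $\U(Z)$ had a proper Morse function, bounded below, with no critical points of index one. Some component $W$ of a regular sublevel set contains a copy of $Z$. It has a single $0$--handle and no $1$--handles, so after ordering its handles by index, $H_2(W)$ is generated by the classes of embedded knot traces. Thus $H_2(W)\to H_2(\U(Z))$ is zero. This is impossible, since $Z\subset W$ contains two classes with intersection number one. \qed

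\bigskip
The reflections are used only to place every compact subset of the universal cover inside a Stein domain. In the closed, simply connected case, one would instead want a manifold with $b_2^+\equiv b_2^-\equiv 3 \pmod 4$ that is symplectic with both orientations. By \cite{Yasui} it would require $1$--handles, but we do not know whether one exists.

\end{document}
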